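\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propos}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\title{Everywhere Equivalent Braids on Any Number of Strands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A link diagram is everywhere equivalent if the link produced by a single crossing change does not depend on the crossing. Stoimenow determined the closed 3-braid diagrams with this property. We classify the positive closed braid diagrams of knots with this property, on any number of strands. No prime one has more than three strands. For closed braids of several components, with crossings of either sign, we determine the possible linking matrices.
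\end{abstract}

\section{Introduction}

Can the crossings of a diagram $D$ be told apart by switching them? Write $D_c$ for the result of switching the crossing $c$. K.~Taniyama asked for the diagrams in which $D_c$ depicts the same oriented link for all $c$, and named them \emph{everywhere equivalent} (EE).

Askitas and Stoimenow~\cite{AS} studied the case in which all $D_c$ are unknotted. In~\cite{S1} Stoimenow gave constructions, conjectured a description for knots, and proved cases of low genus. He treated diagrams of two components in~\cite{S3}. The work closest to ours is his classification of EE closed 3-braids~\cite[Theorem~1.1]{S2}. It says in particular that a positive word containing both $\sigma_1$ and $\sigma_2$ is EE if and only if it represents a central element of $B_3$ or is a cyclic permutation of $(\sigma_1^p\sigma_2^p)^k$. The proof rests on special features of $B_3$, and its author saw little prospect of carrying it out even for 4-braids.

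We settle the positive case for knots on any number of strands.

\begin{theo}\label{main}
Let $n\ge2$, and let $\beta$ be a positive $n$-braid word whose closure $D$ is a knot diagram. Then $D$ is everywhere equivalent if and only if it belongs to one of the following families:
\begin{enumerate}
\item[\rm 1)] every generator occurs in $\beta$ exactly once {\rm(trivial case)};
\item[\rm 2)] $D$ is a connected sum of one or more copies of the closure of $\sigma_1^p$, with $p\ge3$ odd {\rm(2-braid case)};
\item[\rm 3)] $D$ is a connected sum of one or more copies of the closure of $(\sigma_1^p\sigma_2^p)^k$, with $p$ odd, $k\ge2$ and $3\nmid k$ {\rm(symmetric case)};
\item[\rm 4)] $D$ is a connected sum of closures of $\sigma_1^3$ and of $(\sigma_1\sigma_2)^2$ {\rm(trefoil case)}.
\end{enumerate}
In particular, for $n\ge4$ no prime positive closed $n$-braid diagram of a knot is everywhere equivalent.
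\end{theo}

Links behave differently, and for them we need no assumption on signs. Call a word \emph{non-split} if it contains $\sigma_i$ or $\sigma_i^{-1}$ for every $i$. The \emph{linking graph} of a link has the components as vertices, and joins two of them when their linking number is not zero.

\begin{theo}\label{links}
Let $\beta$ be a non-split $n$-braid word whose closure is everywhere equivalent and has more than one component. Then, up to mirroring, $\beta$ is a positive word for a pure braid, and all non-zero linking numbers have the same value $l$. The linking graph is either complete bipartite, or complete multipartite with parts of equal size.

Conversely, every connected graph of these two kinds on $n\ge2$ vertices occurs, with every $l\ge1$.
\end{theo}

The proof of Theorem~\ref{main} uses one number attached to a knot: the least root greater than $1$ of the lowest coefficient $\Gamma$ of its HOMFLY-PT polynomial. For positive diagrams this root moves strictly towards $1$ when a prime diagram is enlarged. The model for this argument is the monotonicity of the first root of the independence polynomial of a graph, due to Shearer~\cite{Sh} and Scott--Sokal~\cite{SS}. For other uses of $\Gamma$ with positive braids and crossing changes, see Ito~\cite{I1,I2}. Monotonicity forces every crossing of a prime positive EE knot diagram into a very simple tangle (Proposition~\ref{frame}). This part does not involve braids. We then show that a closed braid on four or more strands cannot be built from such tangles.

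We do not obtain a list of all EE closed braids. Two cases remain open for $n\ge4$: knot diagrams with crossings of both signs, and the determination of all words with the linking graphs of Theorem~\ref{links}. The last assertion of Theorem~\ref{main} is false without positivity, as an example in Section~\ref{end} shows.

Theorem~\ref{main} is proved in Section~\ref{knots} and Theorem~\ref{links} in Section~\ref{seclinks}.

\section{Preliminaries}

\subsection{Knot diagrams}

Diagrams are oriented and lie in $S^2$. An \emph{edge} is an arc between consecutive crossings. A \emph{version} of $D$ is a diagram obtained from $D$ by any number of crossing changes.

Along a knot diagram each crossing has two \emph{passages}, one over and one under. Two crossings are \emph{interlaced} if their passages alternate. This defines a graph $G(D)$ on the crossings. We call $D$ \emph{prime} if it has at least two crossings and $G(D)$ is connected. Then no circle meeting $D$ in two points has crossings on both sides.

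A crossing $c$ cuts $D$ into two \emph{loops}. Regarded as knot diagrams on their own, they are the \emph{halves} of $c$. Their crossings are those not interlaced with $c$.

Let $H$ be a connected set of vertices of $G(D)$. Its passages cut $D$ into arcs, the \emph{gaps} of $H$. A crossing outside $H$ is interlaced with no member of $H$ if and only if both its passages lie in one gap. If $H$ is a component of $G(D)$, then distinct gaps do not cross. Passing repeatedly to halves then gives a diagram whose crossings are exactly $H$. We call it a \emph{factor} of $D$, and also denote it by $H$. Its knot type is determined by the Gauss diagram of $H$. Every version of $D$ is the connected sum of the corresponding versions of its factors.

An arc of a diagram is \emph{descending} if each of its self-crossings is met first as an over-passage, and \emph{ascending} in the opposite case. In both cases it is \emph{monotone}. A knot formed by one monotone arc, or by two of which one lies above the other, is trivial, since it can be realized with a single maximum.

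For an arc $\alpha$, let $\alpha^+$ be the knot obtained by joining its ends above the diagram. If the complementary arc is monotone and passes over $\alpha$ wherever they cross, the diagram represents $\alpha^+$. In particular:
\begin{equation}\label{half}
\text{every version of a half depicts the same knot as some version of }D.
\end{equation}

We use the uniqueness of the prime decomposition of knots and the following three results.
\begin{itemize}
\item[(PV)] (Polyak--Viro~\cite{PV}.) Choose a base point on a positive knot diagram. The Casson invariant $a_2$ is the number of interlaced pairs whose four passages are met in the order under, over, over, under. Any given interlaced pair is counted for a suitable base point. So a positive diagram with an interlaced pair is knotted.
\item[(T)] (Taniyama~\cite{Ta}.) Every diagram of a non-trivial knot has a version that depicts a trefoil. By mirroring, the trefoil can be taken positive.
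\item[(O)] (Ozawa~\cite[Theorem~1.4]{Oz}; for braids, Cromwell~\cite{Cr}.) A non-trivial knot with a prime positive diagram is prime.
\end{itemize}

\subsection{The polynomial $\Gamma$}

Normalize the HOMFLY-PT polynomial by $v^{-1}P_+-vP_-=zP_0$ and $P=1$ on the unknot. For a knot $K$ put $\Gamma_K(x)=P_K(v,0)$, where $x=v^2$. This is a Laurent polynomial in $x$, multiplicative under connected sum.

Let the knot diagrams $D_+$ and $D_-$ differ only in the sign of one crossing. Let $K_1,K_2$ be its halves and $\lambda$ their linking number. The formula of Lickorish--Millett~\cite{LM} for the lowest coefficient of a link gives
\begin{equation}\label{skein}
\Gamma_{D_+}=x\,\Gamma_{D_-}+(1-x)\,x^{\lambda}\,\Gamma_{K_1}\Gamma_{K_2}.
\end{equation}
It follows by induction that $\Gamma_K(1)=1$ and $\Gamma_K'(1)=0$. The positive trefoil has $\Gamma=2x-x^2$.

\begin{defn}
Let $\tau(K)$ be the least root of $\Gamma_K$ in $(1,\infty)$, and $\tau(K)=\infty$ if there is none.
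\end{defn}

Thus $\Gamma_K>0$ on $[1,\tau(K))$, and $\tau(K\#K')=\min\{\tau(K),\tau(K')\}$.

\subsection{Closed braids}

We draw a closed $n$-braid around a point, the axis, and number the positions $1,\dots,n$ from the inside out. The letter $\sigma_i$ is a crossing between positions $i$ and $i+1$. There are an innermost and an outermost face. Every other face lies between two cyclically successive letters $\sigma_i$, for some $i$, and is said to be in \emph{column} $i$. Its remaining corners are the letters $\sigma_{i\pm1}$ between these two. If there are none, it is a \emph{bigon}.

A \emph{syllable} is a maximal chain of crossings joined by such bigons. In a knot diagram the crossings of a syllable are pairwise interlaced, and they are all interlaced with the same crossings outside it.

Halves and factors of a closed braid knot diagram are again closed braids. Label the strands over a short range of angles by $\mathbb Z/n$, in the order in which the knot runs through them. If the labels at a crossing differ by $\pm j$, with $0<j<n$, its halves have $j$ and $n-j$ strands. A half has a crossing if and only if it has at least two strands.

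\subsection{First properties of everywhere equivalent diagrams}

\begin{lem}\label{const}
Let $D$ be a positive knot diagram such that $\Gamma_{D_c}$ does not depend on $c$. Then all vertices of $G(D)$ have the same degree. Moreover, the product $\Pi=\Gamma_{K_1}\Gamma_{K_2}$ over the two halves of $c$ does not depend on $c$.
\end{lem}

\begin{proof}
By~\eqref{skein}, the polynomial $x^\lambda\Gamma_{K_1}\Gamma_{K_2}$ is independent of $c$. Its derivative at $1$ is $\lambda$. As $D$ is positive, the degree of $c$ is $2\lambda$.
\end{proof}

\section{Proof of the knot case}\label{knots}

Most of this section is devoted to the following statement.

\begin{theo}\label{core}
Let $D$ be a prime positive closed $n$-braid diagram of a knot. If $\Gamma_{D_c}$ does not depend on $c$, then $n\le3$.
\end{theo}

\subsection{Monotonicity of the first root}

\begin{lem}\label{mono}
Let $D$ be a positive knot diagram.
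\begin{enumerate}
\item[\rm(a)] Every version of $D$, and every half of a crossing of $D$, has $\tau\ge\tau(D)$.
\item[\rm(b)] If two versions $D_\pm$ differ only in the sign of one crossing, then $\Gamma_{D_+}(x)\le x\,\Gamma_{D_-}(x)$ for $1\le x\le\tau(D)$.
\item[\rm(c)] If $D$ has an interlaced pair, then $\tau(D)\le2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $t$ be the least value of $\tau$ on the versions of $D$. For $1\le x\le t$ all versions have $\Gamma(x)\ge0$. By~\eqref{half}, so do all their halves. Hence~\eqref{skein} gives the inequality in (b) for $1\le x\le t$.

If $t$ is finite, take a version with $\Gamma(t)=0$ and switch its negative crossings one at a time. The inequality gives $\Gamma_D(t)\le0$. So $\tau(D)=t$ in all cases. This proves (a) and (b). Part (c) follows from (a), (PV) and (T).
\end{proof}

We need a strict form of (a). It is convenient to state it for arcs.

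\begin{defn}
Let $\alpha$ be an arc of a positive knot diagram, and $H$ a set of at least two self-crossings of $\alpha$. We call $\alpha$ an \emph{$H$-arc} if
\begin{itemize}
\item the first and the last passage on $\alpha$ belong to $H$;
\item the ends of $\alpha$ can be joined by a simple path $\varepsilon$ that otherwise avoids $\alpha$;
\item $H$ is a factor of the knot diagram $\alpha\cup\varepsilon$.
\end{itemize}
A crossing between $\alpha$ and the complementary arc is called \emph{mixed}.
\end{defn}

The complementary arc is a gap of $H$, shortened slightly at both ends. We will not distinguish the two. The mixed crossings are exactly the crossings outside $H$ that are interlaced with a member of $H$.

\begin{lem}\label{arc}
Let $c$ be a crossing of a positive knot diagram $D$. Let $H$ be a factor, with at least two crossings, of a half $K$ of $c$. Let $g$ be the gap of $H$ in $D$ that contains the passages of $c$. Then the complement $\alpha$ of $g$ is an $H$-arc. If $D$ is prime, there is a mixed crossing.
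\end{lem}

\begin{proof}
The other loop of $c$ lies in $g$, so $\alpha$ lies in $K$. The rest of $K$ is a gap of its factor $H$, and so does not cross $\alpha$. Erasing the loops of this gap gives $\varepsilon$. The self-crossings of $\alpha$ are crossings of $K$, so $H$ is a factor of $\alpha\cup\varepsilon$. If $G(D)$ is connected, some crossing outside $H$ is interlaced with a member of $H$, because $c\notin H$.
\end{proof}

\begin{lem}\label{strict}
Let $F$ be a positive knot diagram.
\begin{enumerate}
\item[\rm(a)] If $F$ contains an $H$-arc with a mixed crossing, then $\tau(F)<\tau(H)$.
\item[\rm(b)] If $F$ is prime, every version of $F$ other than $F$ has $\tau>\tau(F)$.
\end{enumerate}
\end{lem}

\begin{proof}
We first deduce (b) for $F$ from (a) for $F$. Put $t=\tau(F)$, which is finite by Lemma~\ref{mono}(c). By (a) and Lemma~\ref{arc}, every factor of a half of a crossing $c$ has $\tau>t$. (Factors with one crossing have $\tau=\infty$.) So both halves have $\Gamma(t)>0$, and~\eqref{skein} gives $\Gamma_{F_c}(t)>0$. By Lemma~\ref{mono}(b), further switches of positive crossings keep $\Gamma(t)$ positive. With Lemma~\ref{mono}(a) this proves (b).

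We prove (a) by induction on the number of crossings of $F$. Let $\alpha$ be the $H$-arc, $\gamma$ its complement, and $E=\alpha\cup\varepsilon$. Put $t=\tau(H)<\infty$ and suppose that $\tau(F)\ge t$. The diagram $H$ is prime and has fewer crossings than $F$, so (b) holds for $H$.

\smallskip
\emph{Step 1: $F$ is prime.} Otherwise take a crossing outside the component of $G(F)$ containing $H$, and pass to its half containing $H$. This erases a loop inside one gap of $H$. What remains of $\alpha$ is still an $H$-arc. The mixed crossings survive, since they belong to the component of $H$. Induction and Lemma~\ref{mono}(a) give $\tau(F)<t$, a contradiction.

\smallskip
\emph{Step 2: the position of the mixed crossings.} Let $d$ be a mixed crossing, dividing $\alpha$ into $\alpha_1$ and $\alpha_2$. We claim that on one of these two arcs all passages of $H$ have the same type, over or under, as the passage of $\alpha$ at $d$. Suppose that $\alpha$ is over at $d$. The other case is the same with above and below exchanged.

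Form a version $F_0$ of $F$ as follows. Keep the crossings of $H$. Make each gap of $H$ descending, and let $\gamma$ pass over $\alpha$ everywhere. Then $F_0$ depicts the knot of $H$, so $\Gamma_{F_0}(t)=0$. The crossing $d$ is negative in $F_0$. Its halves depict $\alpha_1^+$ and $\alpha_2^+$, taken with the crossings of $F_0$. By~\eqref{skein}, switching $d$ back gives a version of $F$ whose value of $\Gamma$ at $t$ is
\[
(1-t)\,t^{\lambda}\,\Gamma_{\alpha_1^+}(t)\,\Gamma_{\alpha_2^+}(t).
\]
By Lemma~\ref{mono}(a) this number is not negative. So $\Gamma_{\alpha_1^+}(t)$ and $\Gamma_{\alpha_2^+}(t)$ are not both positive.

Suppose that $\alpha_2$ contains the under-passage of some $h\in H$. Represent $\alpha_1^+$ by a version of $E$ in which $\alpha_2\cup\varepsilon$ is monotone and lies above $\alpha_1$. If the over-passage of $h$ is on $\alpha_1$, then $h$ is switched in this version. If it is on $\alpha_2$, we choose between ascending and descending so that $h$ is switched. The knots tied in the gaps of $H$ are trivial, as each consists of one monotone arc or of two lying one above the other. So $\alpha_1^+$ is depicted by a version of $H$ other than $H$, and $\Gamma_{\alpha_1^+}(t)>0$ by (b).

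In the same way, $\Gamma_{\alpha_2^+}(t)>0$ if $\alpha_1$ contains an under-passage of $H$. The claim follows.

\smallskip
\emph{Step 3: two passes.} Let $\alpha'$ be the longest initial arc of $\alpha$ on which all passages of $H$ have one type. We end it just before the next passage of $H$. Define the terminal arc $\alpha''$ similarly. These arcs do not contain all passages of $H$, for then $H$ would be monotone and so unknotted. Hence $\alpha=\alpha'\alpha_0\alpha''$ with $\alpha_0$ non-empty. By Step~2, every mixed crossing lies on $\alpha'$ or $\alpha''$, and the passage of $\alpha$ there has the type of that arc.

Let $z\notin H$ be a self-crossing of $\alpha$. One loop $L$ of $z$ lies in a gap of $H$ on $\alpha$. So $\gamma$ passes over $L$ at all their crossings, or under it at all of them. These crossings are positive, so they all contribute with the same sign to the intersection number of the closed curves $L$ and $\gamma\cup\varepsilon$ in $S^2$. That number is zero. Hence $\gamma$ does not cross $L$, and $z$ is interlaced with no mixed crossing. Nor is it interlaced with a member of $H$ or with a self-crossing of $\gamma$. So such crossings $z$ form a union of components of $G(F)$. By Step~1 there are none.

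Thus $E=H$, each of $\alpha'$ and $\alpha''$ is an overpass or an underpass of $F$, and $\gamma$ does not cross $\alpha_0$.

\smallskip
\emph{Step 4: conclusion.} The curve $\gamma\cup\varepsilon$ lies in one complementary region $R$ of $\alpha_0$, and $R$ is an open disc. Let $U\subset R$ be a thin disc around $\varepsilon$ that meets $\alpha$ only in two short end segments. There is a compactly supported isotopy of $R$ that fixes $\varepsilon$ and carries $\gamma$ into $U$.

Realize the knot with $\alpha_0$ and $\gamma$ in a horizontal slab. Let $\alpha'$ and $\alpha''$ run above or below the slab, according to their types, and enter it vertically at their ends. Perform the isotopy inside the slab. It leaves $\alpha$ fixed. The new diagram agrees with $E$ outside $U$, and has a single arc, possibly knotted, inside $U$.

So the knot of $H$, which is non-trivial, is a connected summand of the knot of $F$. By (O) the two knots are equal. But a mixed crossing is interlaced with some member of $H$. Choosing the base point so that this pair is counted in (PV), we get $a_2(F)\ge a_2(H)+1$. This is a contradiction.
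\end{proof}

\subsection{The tangle of a crossing}

\begin{propos}\label{frame}
Let $D$ be a prime positive knot diagram such that $\Gamma_{D_c}$ does not depend on $c$. Suppose that the polynomial $\Pi$ of Lemma~\ref{const} has a root in $(1,\infty)$. Then for each crossing $c$ there are a set $H$ and an $H$-arc $\alpha$, whose complement $g$ contains both passages of $c$, with the following properties.

The set $N$ of mixed crossings is non-empty. The arc $g$ splits into three consecutive arcs $s_1,S,s_2$. Every crossing in $N$ has a passage on $S$, and every self-crossing of $g$ has one passage on $s_1$ and the other on $s_2$.
\end{propos}

\begin{proof}
Let $t$ be the least root of $\Pi$ in $(1,\infty)$. Every half of every crossing has $\tau\ge t$, and some half of $c$ has a factor $H$ with $\tau(H)=t$. Take $\alpha$ and $g$ from Lemma~\ref{arc}, which also gives $N\ne\emptyset$.

Let $z$ be a self-crossing of $g$, and $F$ its half containing $\alpha$. Since $\tau(F)\ge t$, Lemma~\ref{strict}(a) shows that $\alpha$ has no mixed crossing in $F$. So the other loop of $z$ contains all passages of $N$ on $g$. Let $S$ be an arc of $g$ running from just before the first of these passages to just after the last. Then $z$ has one passage before $S$ and one after it.
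\end{proof}

We call $(H,g)$ a \emph{frame} of $c$, and write $Z$ for the set of self-crossings of $g$. Thus $c\in Z$. The following facts are immediate from the proposition.
\begin{itemize}
\item[(F1)] The arcs $s_1$ and $s_2$ are simple and cross only each other. The arc $S$ crosses only $\alpha$, and $\alpha\cup S$ is connected.
\item[(F2)] The edges containing the beginning of $s_1$ and the end of $s_2$ join $Z$ to $H$. The edges containing the end of $s_1$ and the beginning of $s_2$ join $Z$ to $N$. Every other edge at a crossing of $Z$ joins two crossings of $Z$ and lies in $s_1$ or $s_2$.
\item[(F3)] Each $z\in Z$ is interlaced with all of $N$ and none of $H$. So $H$ is a component of the graph obtained from $G(D)$ by deleting $z$ and its neighbours.
\end{itemize}

\subsection{Triangles in a closed braid}

In this subsection and the next, $D$ satisfies the hypotheses of Theorem~\ref{core}, and we assume $n\ge4$.

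A \emph{triangle} is a face in some column $i$, between distinct letters $a$ and $a'$ in this order, whose remaining corners form a single syllable $b_1,\dots,b_p$ of letters $\sigma_{i+1}$. It thus reads $\sigma_i\sigma_{i+1}^p\sigma_i$. Its three \emph{vertices} are $\{a\}$, $\{b_1,\dots,b_p\}$ and $\{a'\}$.

\begin{lem}\label{tri}
There are at least two triangles. In every triangle $p$ is odd, and there is a vertex whose crossings have at least two strands in both halves.
\end{lem}

\begin{proof}
At least two faces in column $1$ are not bigons. Otherwise the letters $\sigma_1$ would form one syllable, interlaced with no other crossing, and $D$ would not be prime.

Consider a face in column $i$ that is not a bigon and has no corner $\sigma_{i-1}$. If it is not a triangle, then two successive letters $\sigma_{i+1}$ among its corners bound a face in column $i+1$ that is not a bigon and has no corner $\sigma_i$. Column $n-1$ has no such face. So each of our two faces in column $1$ has a triangle within its range of angles. These two triangles are distinct.

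Suppose that $p$ is even. Then the same two strands cross at $a$ and at $a'$. The only passages between $a$ and $a'$ on these strands are one passage of each $b_j$. The other passages of the $b_j$ are consecutive on a third strand. So all $b_j$ are interlaced with the same one of $a,a'$ and not with the other, while no other crossing distinguishes $a$ from $a'$. The degrees of $a$ and $a'$ then differ by $p$, contrary to Lemma~\ref{const}.

Hence $p$ is odd, and the three vertices correspond to the three pairs among three strands. As $n\ge4$, the labels of these strands in $\mathbb Z/n$ cannot differ pairwise by $\pm1$.
\end{proof}

The next two lemmas assume that $\Pi$ has a root in $(1,\infty)$, so that frames exist.

\begin{lem}\label{onevertex}
For any frame and any triangle, each vertex is contained in $Z$ or disjoint from $Z$. At most one vertex is contained in $Z$.
\end{lem}

\begin{proof}
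Suppose that a vertex contains $z\in Z$. Its other crossings are interlaced with $z$, so they are not in $H$. Like $z$, they are then interlaced with no member of $H$. So each of them lies in one gap of $H$, which must be $g$. This proves the first claim.

No vertex meets both $H$ and $N$. Indeed, such a vertex would be disjoint from $Z$, and by (F3) a crossing of $Z$ would be interlaced with one of its members and not with another.

Now suppose that two vertices lie in $Z$. By (F2), the strand that they share lies there in one of the arcs $s_1,s_2$. At these vertices the other two strands lie in the other arc, which we call $s$. They continue along edges of the triangle to the third vertex, where they cross each other. Since $s$ is simple, the third vertex is not in $Z$. So these two edges contain the two ends of $s$. By (F2) the third vertex then meets both $H$ and $N$, which is impossible.
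\end{proof}

\begin{lem}\label{outer}
For every triangle there is a frame $(H,g)$ such that
\begin{enumerate}
\item[\rm(a)] $a,a'\in H$, and $g$ begins on the edge from $a$ to $b_1$;
\item[\rm(b)] every letter $\sigma_{n-1}$ belongs to $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{tri}, choose a vertex $V$ whose crossings have at least two strands in both halves. Take a frame of a crossing in $V$. By Lemma~\ref{onevertex}, $V\subset Z$ and the other two vertices are disjoint from $Z$. So each of the two edges of the triangle that join $V$ to another vertex contains an end of $s_1$ or $s_2$.

Suppose that one of them contains the end of $s_1$ or the beginning of $s_2$. Then some $z\in V$ has the last passage on $s_1$ or the first on $s_2$. By (F1) the loop of $z$ in $g$ is simple. So $z$ has a half with one strand, contrary to the choice of $V$.

Hence one edge contains the beginning of $s_1$ and enters $V$, while the other contains the end of $s_2$ and leaves $V$. Both edges of the triangle at $a$ leave $a$, and both at $a'$ enter $a'$. Therefore $V=\{b_1,\dots,b_p\}$, and (a) follows from (F2).

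The loop of $b_p$ in $g$ has at least two strands, so it has a self-crossing. Let $z$ be the first one met on going along $s_1$ from $b_p$. Let $B$ be the closed curve that follows $s_1$ from $b_p$ to $z$ and then $s_2$ from $z$ to $b_p$. By (F1) and the choice of $z$, it is simple. It follows the orientation of the braid, so it meets each ray from the axis exactly once.

Let the triangle be in column $i$. The edge from $b_p$ to $a'$ contains the end of $s_2$ and is at position $i+1$. So $B$ leaves $b_p$ at position $i+2$, and this edge lies inside $B$. The connected set $\alpha\cup S$ contains $a'$ and is disjoint from $B$, so it lies inside $B$ too. A letter $\sigma_{n-1}$ is a corner of the outermost face, and therefore lies on or outside $B$. It is thus not a point of $\alpha\cup S$, and so belongs to $Z$.
\end{proof}

\subsection{Proof of Theorem~\ref{core}}

\emph{Case 1: $\Pi$ has a root in $(1,\infty)$.} Take two distinct triangles, with frames $(H,g)$ and $(H',g')$ as in Lemma~\ref{outer}. Let $Z$ and $Z'$ be the corresponding sets, and let $z$ be a letter $\sigma_{n-1}$. Then $z\in Z\cap Z'$. By (F3), $H$ and $H'$ are components of the same graph.

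Suppose that $H=H'$. Then $g=g'$, since both are the gap containing $z$. By Lemma~\ref{outer}(a), both triangles are the face on the inner side of the first edge of $g$. This is a contradiction.

So $H$ and $H'$ are disjoint, and no member of one is interlaced with a member of the other. All passages of $H'$ then lie in one gap of $H$. If this gap is $g$, then $H'\subset Z$. If it is another gap, then its complement contains the passages of $H$ and of $z$ but none of $H'$. This complement then lies in $g'$, and $H\subset Z'$. In either case one of $Z,Z'$ contains two vertices of a triangle, by Lemma~\ref{outer}(a). This contradicts Lemma~\ref{onevertex}.

\smallskip
\emph{Case 2: $\Pi$ has no root in $(1,\infty)$.} By Lemma~\ref{mono}(c), no half has an interlaced pair. So being equal or not interlaced is an equivalence relation on the crossings. There are at least two classes, and by Lemma~\ref{const} they have a common size $q$. If $q=1$, every half has one strand and $n=2$.

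Let $q\ge2$. The members of a class are all interlaced with a crossing $e$ from another class. So their chords in the Gauss diagram are parallel, and linearly ordered. The two arcs between successive members carry no passage, because every crossing outside the class is interlaced with both members. These two arcs form a simple closed curve around the axis. The rest of $D$ is connected through $e$, so it lies on one side of this curve. Hence the curve bounds the innermost or the outermost face.

Each class gives $q-1$ such curves, and there are at most two in all. So $q=2$, there are two classes, and $D$ has four crossings. But every generator occurs at least twice in a prime closed braid, so $D$ has at least $2(n-1)\ge6$ crossings. This contradiction completes the proof. \qed

\subsection{Connected sums and the proof of Theorem~\ref{main}}

The diagrams of family 1 remain unknotted after any crossing change. The closures of $\sigma_1^p$ and $(\sigma_1^p\sigma_2^p)^k$ are EE by symmetry. So is any connected sum of copies of one of them. The closures of $\sigma_1^3$ and $(\sigma_1\sigma_2)^2$ both depict the positive trefoil, and every crossing change unknots them. So all four families are EE.

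Conversely, let $D$ be EE. Suppose that some crossing is interlaced with no other. By Lemma~\ref{const} this is then true of all crossings. Induction over halves shows that there are $n-1$ crossings, which gives family 1.

Otherwise all factors of $D$ are prime. Each factor is EE, since common summands of knots can be cancelled. By Theorem~\ref{core} it has at most three strands. By~\cite[Theorem~1.1]{S2} it is therefore the closure of $\sigma_1^p$ or of $(\sigma_1^p\sigma_2^p)^k$. Being a prime knot diagram, it satisfies the conditions on $p$ and $k$ in families 2 and 3.

Let two factors depict $K_1$ and $K_2$, and let $K_1'$ and $K_2'$ result from a crossing change in them. Then $K_1'\#K_2=K_1\#K_2'$. The knots $K_1$ and $K_2$ are prime by (O). By Lemma~\ref{strict}(b) we have $\tau(K_1')>\tau(K_1)$, so $K_1$ is not a summand of $K_1'$. Hence $K_1=K_2$.

It remains to see which of the listed words close to the same knot. The genus and the span of the Jones polynomial are as follows. The first two rows are torus knots, and for the third see~\cite[Section~4.1]{S2}.
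\[
\begin{array}{l|c|c}
\text{word} & 2\,\text{genus}+2 & \text{span}\\ \hline
\sigma_1^p & p+1 & p\\
(\sigma_1\sigma_2)^k & 2k & k+1\\
(\sigma_1^p\sigma_2^p)^k,\ p\ge3 & 2pk & 2pk-2k+1
\end{array}
\]
The differences of the two columns are $1$, $k-1$ and $2k-1$. Since $p$ is odd and $k\ge2$, the only coincidence is between $\sigma_1^3$ and $(\sigma_1\sigma_2)^2$. This proves Theorem~\ref{main}. \qed

\section{Proof of the link case}\label{seclinks}

\subsection{The linking graph}

Let $\beta$ be as in Theorem~\ref{links}. We begin with an observation from~\cite{S3}. Switching a self-crossing of a component preserves the total linking number. Switching a crossing between two components changes it by $\mp1$, according to the sign. As $\beta$ is non-split, there are crossings of the second kind. So all crossings are of that kind and have one sign, say positive. A component without self-crossings has one strand, so $\beta$ is pure.

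The linking graph $G$ is connected. A crossing change lowers one linking number by $1$, and the resulting multiset of linking numbers is always the same. Hence all non-zero linking numbers have one value $l$. After a change on an edge $e$ of $G$, the pairs with linking number $l$ form the graph $G-e$. So all graphs $G-e$ are isomorphic.

Comparing degree sequences shows that the unordered pair of degrees at the ends of $e$ does not depend on $e$. If the two degrees differ, $G$ is bipartite with constant degree on each side. If they agree, $G$ is regular. An isomorphism $G-e\to G-f$ then takes the ends of $e$ to those of $f$, so $G$ is edge-transitive. A connected edge-transitive graph is vertex-transitive or bipartite. This leaves the two cases below.

Write $u\prec v$ if the strands $u$ and $v$ do not cross and $u$ runs inside $v$. This is a partial order, and two distinct vertices of $G$ are adjacent exactly when they are incomparable. (This is the condition T0 of~\cite{BGKN,GN}.)

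\smallskip
\emph{Case 1: $G$ is bipartite with constant degree on each side.} The sides are chains $u_1\prec u_2\prec\cdots$ and $v_1\prec v_2\prec\cdots$. The neighbours of a vertex form an interval in the other chain. The vertices $u_1$ and $v_1$ are adjacent, since otherwise the smaller one would be isolated.

So the neighbours of $v_1$ are $u_1,\dots,u_a$ for some $a$. Each of these has as its neighbours an interval starting at $v_1$, of the same length $b$. Then $v_1,\dots,v_b$ have all their $a$ neighbours among $u_1,\dots,u_a$. As $G$ is connected, it is complete bipartite.

\smallskip
\emph{Case 2: $G$ is vertex-transitive and edge-transitive.} Call two vertices \emph{twins} if they have the same neighbours. The classes of twins have equal size. Keeping one vertex from each class preserves connectedness, both transitivity properties, and the description by a partial order. So it suffices to show that $G$ is complete if it has no twins. Suppose it is not.

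Let $G_v$ be the graph obtained by deleting $v$ and its neighbours. Call a component of some $G_v$ \emph{large} if its size is the greatest possible. Let $H$ be a large component of $G_v$. Let $N\neq\emptyset$ be the set of vertices outside $H$ with a neighbour in $H$, and let $W$ consist of the vertices outside $H\cup N$. Then $v\in W$. For each $w\in W$, maximality shows that $H$ is a component of $G_w$. So $w$ is adjacent to all of $N$.

Suppose that $W$ contains an edge $ww'$. Then $G_w$ and $G_{w'}$ share a large component. By edge-transitivity so do $G_v$ and $G_y$, for $y\in N$. That component is not $H$, since $y$ has a neighbour in $H$. So it lies in $W$. But $y$ is adjacent to all of $W$, a contradiction.

Thus $W$ consists of twins, so $W=\{v\}$ and $G_v=H$ is connected. By vertex-transitivity every $G_u$ is connected and non-empty. No vertex below $u$ is adjacent to a vertex above $u$, so every $u$ is either minimal or maximal. Since $G$ is connected, some edge joins a minimal to a maximal vertex. No vertex is comparable to both its ends. By edge-transitivity this holds for every edge, so $H$ contains no edge and is a single vertex $h$. Then $v$ and $h$ are twins, a contradiction.

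This proves the first part of Theorem~\ref{links}.

\subsection{Cables of central words}

Positive words for central elements are EE, as shown in~\cite{S2}. We obtain the converse part of Theorem~\ref{links} by cabling them. Write $\Delta_r^2$ for the full twist in $B_r$.

\begin{propos}
Let $r\ge2$ and $l\ge1$. Let $m_1,\dots,m_r$ be positive integers, all equal if $r\ge3$. In any positive word for $\Delta_r^{2l}$, replace the $j$th strand by $m_j$ parallel strands, for each $j$. Then all words obtained from the resulting word $\beta$ by inverting one letter represent conjugate braids.
\end{propos}

\begin{proof}
Put $n=\sum m_j$, and view $B_n$ as the mapping class group of the punctured disc. The braid $\beta$ moves $r$ small discs by translations, the $j$th disc containing $m_j$ punctures. So $\beta$ is the product of $\Delta_n^{2l}$ and of $-l$ full twists in each small disc. Hence $\beta$ commutes with every mapping class that permutes the small discs.

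If $\beta=u\sigma_iv$, then $u\sigma_i^{-1}v=(u\sigma_i^{-2}u^{-1})\beta$. The first factor is the inverse full twist along an arc. This arc is the segment joining the two strands at the moment when they cross, carried back to the initial time. It joins punctures in two different small discs, and meets the boundaries of the small discs in exactly two points.

Under our assumption on the $m_j$, any two such arcs are related by a homeomorphism that permutes the small discs and preserves the set of punctures. Conjugation by it fixes $\beta$ and takes one switched braid to the other.
\end{proof}

The linking graph of this word is complete multipartite with parts of sizes $m_1,\dots,m_r$, and all non-zero linking numbers are $l$. This completes the proof of Theorem~\ref{links}. For $n=4$ the construction gives the non-central EE words $(\sigma_1\sigma_2\sigma_3^2\sigma_2\sigma_1)^l$ and $(\sigma_2\sigma_1\sigma_3\sigma_2)^{2l}$.

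\begin{rem}
The group-theoretic question of~\cite{S2} asks for the words in which all inversions of a single letter give conjugate elements. For $n\ge4$, every non-split solution is a pure braid as in Theorem~\ref{links}.

To see this, suppose that the closure is a knot. The signed number of crossings whose halves have $j$ and $n-j$ strands is a conjugacy invariant, due to Fiedler~\cite{Fi}. So all crossings would have the same pair $\{j,n-j\}$. But every $j$ occurs: if $\rho\colon\mathbb R/n\mathbb Z\to\mathbb R$ is the distance from the axis along the knot, then $\rho(s+j)-\rho(s)$ has mean zero and so vanishes somewhere. Fiedler's numbers are not knot invariants, so this argument does not give Theorem~\ref{main}.
\end{rem}

\subsection{On non-positive words}\label{end}

We close by showing that positivity is needed in Theorem~\ref{main}.

\begin{propos}
The closure of the $4$-braid word $\sigma_1\sigma_2\sigma_1^{-1}\sigma_2^{-1}\sigma_3\sigma_2\sigma_3^{-1}$ is a prime everywhere equivalent knot diagram.
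\end{propos}

\begin{proof}
Number the letters $1,\dots,7$. The passages occur in the cyclic order
\[
1,2,4,6,7,5,6,1,3,4,5,7,2,3,
\]
and the graph of interlaced pairs is connected.

For $i=1,3$ we have $\sigma_i\sigma_2^a\sigma_i^{-1}=\sigma_2^{-1}\sigma_i^a\sigma_2$. So $\sigma_1\sigma_2^a\sigma_1^{-1}\sigma_2^b\sigma_3\sigma_2^c\sigma_3^{-1}$ is conjugate to $\sigma_1^a\sigma_2^b\sigma_3^c$, which closes to the unknot for $a,b,c=\pm1$. This deals with the three letters of index $2$.

After switching a letter of index $1$, apply the identity with $i=3$ and destabilize. The result is $\sigma_1^e\sigma_2\sigma_1^e\sigma_2^{-1}$ with $e=\pm1$. It is conjugate to $(\sigma_1\sigma_2)^e$, and so closes to the unknot. The letters of index $3$ are treated in the same way with $i=1$.
\end{proof}

This diagram is itself unknotted. We do not know whether a prime EE closed braid diagram on four or more strands can depict a non-trivial knot. By Theorem~\ref{main}, it would have crossings of both signs.

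\end{document}
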